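\documentclass[11pt]{article}
\usepackage[total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{DEF}{Definition}[section]
\newtheorem{CLA}{Claim}[section]
\DeclareMathOperator{\df}{def}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}
\title{The Overfull Conjecture for Sparse Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A subgraph $H$ of a graph $G$ with maximum degree $\Delta$ is \emph{$\Delta$-overfull} if $|E(H)|>\Delta\lfloor |V(H)|/2\rfloor$. Such a subgraph prevents an edge $\Delta$-coloring of $G$, and the Overfull Conjecture of Chetwynd and Hilton asserts that there is no other obstruction when $\Delta>|V(G)|/3$. Chen, McDonald, and Shan proved this criterion for dense, almost regular robust expanders. We show that neither density nor regularity is needed. For an absolute constant $c>0$ and all large $\Delta$, the criterion holds for every graph with two-sided expansion at least $\Delta^{-c}$, regardless of its order, even after a small set of arbitrary vertices is added. In particular, every $\Delta$-regular graph of even order whose nontrivial eigenvalues have absolute value at most $\Delta-\Delta^{1-c}$ has a $1$-factorization. Ferber and Jain had proved this under the bound $\Delta^{1-\ve}$.

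\tableofcontents

\section{Introduction}

Graphs are finite and simple. A \emph{multigraph} may have parallel edges but no loops. We write $[k]=\{1,\ldots,k\}$. An \emph{edge $k$-coloring} assigns colors from $[k]$ to the edges so that every color class is a matching, and the \emph{chromatic index} $\chi'(G)$ is the least $k$ for which $G$ has one. By Vizing's Theorem~\cite{Viz}, a graph $G$ with maximum degree $\Delta$ has $\chi'(G)=\Delta$ (\emph{class~1}) or $\chi'(G)=\Delta+1$ (\emph{class~2}). Deciding which holds is NP-complete~\cite{Hol}.

A subgraph $H\subseteq G$ is \emph{$\Delta$-overfull} if $|E(H)|>\Delta\lfloor |V(H)|/2\rfloor$. Its edges cannot be covered by $\Delta$ matchings, so $G$ is then of class~2. Chetwynd and Hilton~\cite{CH} conjectured the converse for dense graphs.

\begin{CON}[Overfull Conjecture]
A graph $G$ with maximum degree $\Delta>|V(G)|/3$ is of class~1 if and only if it has no $\Delta$-overfull subgraph.
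\end{CON}

The regular case contains the $1$-Factorization Conjecture, proved for large graphs by Csaba, K\"uhn, Lo, Osthus, and Treglown~\cite{CKLOT}. After work of Plantholt and Shan~\cite{PS} and of Shan~\cite{Shan}, Chen, McDonald, and Shan~\cite{CMS} proved the overfull criterion for robust expanders of linear degree in which almost all degrees are close to $\Delta$. They deduced the conjecture for large $n$-vertex graphs with $\Delta\ge(1+\ve)n/2$. Chen, Folz, and Shan~\cite{CFS} then proved it for all large $n$, and indeed whenever $\Delta\ge2\lfloor(n-1)/8\rfloor$. They also showed that the criterion fails for suitable graphs on $4\Delta+O(1)$ vertices.

Thus a bound on $n/\Delta$ alone cannot carry the criterion further, and one must ask which structural property is responsible for it. The theorem of~\cite{CMS} suggests expansion. Its proof, however, uses the regularity lemma and the Hamilton decomposition theorem of K\"uhn and Osthus~\cite{KO}, both of which need linear degree. For sparse graphs the closest result is due to Ferber and Jain~\cite{FJ}. Let $\lambda(G)$ be the largest absolute value of a nontrivial eigenvalue of a regular graph $G$. They proved that, for fixed $\ve>0$ and large $\Delta$, a $\Delta$-regular graph of large even order with $\lambda(G)\le\Delta^{1-\ve}$ is of class~1.

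We prove that weak expansion suffices, with no relation between $\Delta$ and $n$ and no minimum degree condition. For $X,Y\subseteq V(H)$, not necessarily disjoint, let $e_H(X,Y)$ be the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(H)$. For $D>0$, put
\[
\Phi^D_H(X,Y)=|X|+|Y|-\frac{2e_H(X,Y)}{D}.
\]

\begin{DEF}\label{def:exp}
An $n$-vertex graph $H$ with maximum degree at most $\Delta$ is a \emph{$(\Delta,\ve)$-expander} if
\[
\Phi^\Delta_H(X,Y)\ge\ve\min\{|X|,n-|X|\}\qquad\text{for all }X,Y\subseteq V(H).
\]
\end{DEF}

For a $\Delta$-regular graph, the case $X=Y$ excludes sparse cuts, and the case $X\cap Y=\emptyset$ excludes bipartite subgraphs of average degree close to $\Delta$. In an irregular graph, unused degree also counts towards expansion. Our main result is the following.

\begin{THM}\label{thm:main}
There is an absolute constant $K$ for which the following holds for every $0<\ve\le1/2$. Let $G$ be a graph with maximum degree $\Delta\ge\ve^{-K}$. Suppose that $G-U$ is a $(\Delta,\ve)$-expander for some $U\subseteq V(G)$ with $|U|\le\ve^K\Delta$. Then $\chi'(G)=\Delta$ if and only if $G$ has no $\Delta$-overfull subgraph.
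\end{THM}

Theorem~\ref{thm:main} contains the main theorem of~\cite{CMS}, without its hypothesis on the degree sums of adjacent vertices; see Section~\ref{sec:robust}. For almost regular graphs, it shows that the degree sequence determines the chromatic index.

\begin{COR}\label{cor:almost}
Let $0<\ve\le1/2$, and let $G$ be a $(\Delta,\ve)$-expander with maximum degree $\Delta\ge\ve^{-K}$ and minimum degree at least $0.9\Delta$. Then $G$ is of class~2 if and only if $G$, or $G-v$ for some vertex $v$, is $\Delta$-overfull.
\end{COR}

\begin{COR}\label{cor:spectral}
There is an absolute constant $c>0$ such that, for all sufficiently large $\Delta$, every $\Delta$-regular graph $G$ of even order with $\lambda(G)\le\Delta-\Delta^{1-c}$ has a $1$-factorization.
\end{COR}

We have not optimized the constants. Like robust expansion, Definition~\ref{def:exp} excludes regular graphs that are close to bipartite. Our theorem does not imply that of~\cite{CFS}, which also covers dense graphs that do not expand.

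Section~\ref{sec:cor} derives the consequences of Theorem~\ref{thm:main} and outlines its proof. Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:reform} reduces the theorem to an almost regular version, which is proved in Section~\ref{sec:proof}.

\section{Consequences and Proof Outline of Theorem~\ref{thm:main}}\label{sec:cor}

We write $\Phi_H$ for $\Phi_H^\Delta$, and $\ol X$ for $V(H)\setminus X$. Suppose that $H$ has maximum degree at most $D$, and let $\df(X)=\sum_{v\in X}(D-d_H(v))$. Then
\begin{equation}\label{eq:cut}
D\,\Phi^D_H(X,Y)=e_H(X,\ol Y)+e_H(\ol X,Y)+\df(X)+\df(Y),
\qquad \Phi^D_H(X,Y)\ge\big||X|-|Y|\big|.
\end{equation}
If $H$ is a $d$-regular graph on $n$ vertices, then the expander mixing lemma and the inequality of arithmetic and geometric means give
\begin{equation}\label{eq:mix}
e_H(X,\ol Y)+e_H(\ol X,Y)\ge(d-\lambda(H))\,\frac{|X||\ol Y|+|\ol X||Y|}{n}.
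\end{equation}
A graph $G$ has a $\Delta$-overfull subgraph if and only if some set $S$ of odd size satisfies
\begin{equation}\label{eq:over}
\Delta|S|-2|E(G[S])|<\Delta.
\end{equation}
The left side equals $\Delta\Phi_G(S,S)/2$. Since $G$ is simple, such a set has $|S|>\Delta$.

\subsection{Proofs of Corollaries~\ref{cor:almost} and~\ref{cor:spectral}}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
Let $S$ be an odd set satisfying~\eqref{eq:over}. Then $\Phi_G(S,S)<2$ and $|S|>\Delta$, so $|\ol S|<2/\ve$. If $|\ol S|\ge2$, then $e_G(S,\ol S)\ge|\ol S|(0.9\Delta-2/\ve)\ge\Delta$, contrary to~\eqref{eq:over}. Hence $|\ol S|\le1$, and Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Let $c=1/K$. By~\eqref{eq:mix}, $G$ is a $(\Delta,\Delta^{-c})$-expander. It is regular of even order, so neither $G$ nor any $G-v$ is $\Delta$-overfull. Apply Corollary~\ref{cor:almost}.
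\end{proof}

\subsection{Robust Expanders}\label{sec:robust}

An $n$-vertex graph is a \emph{robust $(\nu,\tau)$-expander} if, for every $X$ with $\tau n\le|X|\le(1-\tau)n$, at least $|X|+\nu n$ vertices have $\nu n$ or more neighbors in $X$. Let $G$ be such a graph with $\Delta\ge\alpha n$ and $\nu\le\tau\le\alpha/4$. As in~\cite[Theorem~1.3]{CMS}, suppose that the set $U$ of vertices of degree less than $\Delta-\eta n$ has size less than $\eta^2n$, where $\eta$ is sufficiently small in terms of $\nu$. We check that $H=G-U$ is a $(\Delta,\nu^2/4)$-expander.

First let $|X|\le n/2$. If $|X|<\tau n$, then $e_G(X,Y)\le\min\{\Delta|X|,\Delta|Y|/4\}$, so $\Phi_G(X,Y)\ge|X|/2$. Otherwise, either $|Y|\ge|X|+\nu n/2$, or at least $\nu n/2$ vertices outside $Y$ have $\nu n$ neighbors in $X$. In all cases $\Phi_G(X,Y)\ge\nu^2|X|/2$.

Now let $X,Y\subseteq V(H)$ with $|X|>n/2$, and take complements in $H$. If $|\ol Y|>2|\ol X|$, then $\Phi_H(X,Y)\ge|X|-|Y|>|\ol X|$. Otherwise~\eqref{eq:cut} gives
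\[
\Phi_H(X,Y)\ge\Phi_H(\ol X,\ol Y)-(2\eta/\alpha)(|\ol X|+|\ol Y|)\ge\nu^2|\ol X|/4.
\]
Thus Theorem~\ref{thm:main} applies to $G$ when $n$ is large.

\subsection{Proof Outline}

The proof has three stages.

\emph{\bf Stage One: Regularization.} If the total unused degree is large, we attach a new expander and obtain an almost regular supergraph that still expands. If it is small, only a few vertices have degree far from $\Delta$, and we add them to $U$.

\emph{\bf Stage Two: Exceptional vertices.} We color most edges at $U$ so that every color has the correct parity on the remaining vertices. This is where the absence of overfull subgraphs is used.

\emph{\bf Stage Three: Edge decomposition.} We set aside two random subgraphs, the second of them bipartite, and apply Vizing's Theorem to the rest. The first subgraph turns the color classes into perfect matchings. The second absorbs the leftover edges, after which K\"onig's Theorem finishes the coloring.

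The plan of Stage Three goes back to Perkovi\'c and Reed~\cite{PR} and is also used in~\cite{PS,CMS}. Those papers repair each color class along short alternating paths, which a sparse expander need not contain. We instead delete a random part of the class and match the exposed vertices again. For this we need that a random set of vertices in an expander induces an expander, even when $n$ is too large for any union bound (Lemma~\ref{lem:sample}). The proof combines the fingerprint idea of Kleitman and Winston~\cite{KW} with an application of the Local Lemma to connected sets, as in the work of Bilu and Linial~\cite{BL}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $d_H(v,X)$ for the number of neighbors of $v$ in $X$. In this section and in Section~\ref{sec:proof}, $G$ has maximum degree $\Delta$, and
\begin{equation}\label{eq:par}
\gamma=\ve^{c_0},\quad\rho=\gamma^2,\quad\tau=\gamma^3,\quad\eta=\gamma^6,\quad
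\ell=(\log\Delta)^2,\quad\Delta\ge\gamma^{-100}.
\end{equation}
Here $0<\ve\le1/2$ and $c_0$ is a sufficiently large absolute constant. Constants implicit in $O(\cdot)$ are absolute and independent of $c_0$. In particular, $\Delta$ is large, and a quantity that is $O(\gamma)$ is smaller than any fixed multiple of $\ve$ that occurs below.

\subsection{Edge Colorings of Bipartite Graphs}

\begin{THM}[K\"onig~\cite{Kon}; McDiarmid~\cite{McD}]\label{thm:konig}
A bipartite multigraph with maximum degree at most $k$ has an edge $k$-coloring in which the sizes of the color classes differ by at most one.
\end{THM}

The next lemma is a special case of results of Folkman and Fulkerson~\cite{FF}. We include a proof.

\begin{LEM}\label{lem:FF}
Let $\Sigma$ be a bipartite graph with maximum degree at most $k$ and with $N=sk+2h$ edges, where $s,h$ are integers, $s\ge0$, and $0\le h<k$. Suppose that every set of $s+1$ vertices meets at most $sk+h$ edges. Then $\Sigma$ has an edge $k$-coloring in which every class has size $s$ or $s+2$.
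\end{LEM}

\begin{proof}
We may assume $h>0$. Consider spanning subgraphs $\Sigma_1$ with $d_\Sigma(v)-(k-h)\le d_{\Sigma_1}(v)\le h$ for all $v$. The $h$ smallest classes of an edge $k$-coloring form one with at most $hN/k\le h(s+2)$ edges. An augmentation along an alternating path adds one edge and decreases no degree. By the max-flow min-cut theorem, we can augment until the number of edges is $\min_W\{h|W|+|E(\Sigma-W)|\}$, the minimum being over all vertex sets $W$.

This minimum is at least $h(s+2)$. Indeed, this is clear for $|W|\ge s+2$, and it follows from the hypothesis for $|W|=s+1$. For $|W|\le s$, the expression is at least $N-(k-h)s=h(s+2)$. Hence some $\Sigma_1$ has exactly $h(s+2)$ edges. Apply Theorem~\ref{thm:konig} to $\Sigma_1$ with $h$ colors and to $\Sigma-E(\Sigma_1)$ with $k-h$ colors.
\end{proof}

\subsection{Probabilistic Tools}

We use Chernoff's bound in the following form. If $S$ is a sum of independent random variables with values in $[0,2]$ and $\mathbb ES=\mu$, then for $0<\xi\le1$ and $t\ge0$,
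\begin{equation}\label{eq:chern}
\Pr\big(S>(1+\xi)\mu+t\big)\le e^{-\xi t/2},\qquad
\Pr\big(S<(1-\xi)\mu-t\big)\le e^{-\xi t/2}.
\end{equation}
Both bounds follow by estimating $\mathbb Ee^{\pm\xi S/2}$. We also use the Lov\'asz Local Lemma~\cite[Chapter~5]{AS}, in its symmetric form and through the following consequence of its general form.

Let $G^+$ be a graph with maximum degree at most $\Delta+1$, and consider independent random variables, each attached to a vertex of $G^+$. A nonempty vertex set is \emph{linked} if it is connected in the fourth power of $G^+$. A \emph{test} anchored at a linked set $F$ is an event of probability at most $e^{-\ell|F|}$ that is determined by the variables attached within distance $4$ of $F$.

\begin{LEM}\label{lem:LLL}
If each linked set $F$ anchors at most $\Delta^{2|F|}$ tests, then with positive probability no test occurs.
\end{LEM}

\begin{proof}
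Give a test anchored at $F$ the weight $x=e^{-\ell|F|/2}$. A vertex lies in at most $\Delta^{O(j)}$ linked sets of size $j$. Hence the tests whose anchors come within distance $8$ of $F$ have total weight at most
\[
|F|\Delta^{O(1)}\sum_{j\ge1}\big(\Delta^{O(1)}e^{-\ell/2}\big)^j\le|F|.
\]
The product of $1-x$ over these tests is therefore at least $e^{-2|F|}\ge e^{-\ell|F|/2}$, as the Local Lemma requires.
\end{proof}

A color is \emph{missing} at a vertex if no incident edge has that color. Kempe changes can spread the missing colors over every neighborhood.

\begin{LEM}\label{lem:kempe}
Let $H\subseteq G$ have an edge $m$-coloring, where $\Delta/2\le m\le2\Delta$, in which each vertex of $H$ misses at most $a$ colors, where $a\ge\sqrt\Delta$. Then $H$ has an edge $m$-coloring in which, for every $v\in V(G)$, each color is missing at no more than $20a$ vertices of $N_G(v)\cap V(H)$.
\end{LEM}

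\begin{proof}
Choose $j$ with $m/2<2^j\le m$, and identify some $2^j$ colors with the binary words of length $j$. For a vertex $v$ and a word $\sigma$ of length $i$, count the pairs $(u,\alpha)$ such that $u\in N_G(v)\cap V(H)$, the color $\alpha$ is missing at $u$, and $\alpha$ begins with $\sigma$. We perform $j$ rounds, so that after round $i$ these counts are at most $m_i$, where
\[
m_0=a\Delta,\qquad m_i=(1+1/j)m_{i-1}/2+2j\ell .
\]

In round $i$, pair the colors that differ only in position $i$. For every pair, interchange the two colors on each path component of the corresponding two-colored subgraph, independently with probability $1/2$. Each choice changes missing colors only at the two ends of its path. The count for a word of length $i$ has expectation equal to half the count for its prefix of length $i-1$. By~\eqref{eq:chern}, it exceeds $m_i$ with probability at most $e^{-\ell}$. Each such event shares variables with only $\Delta^{O(1)}$ others, so the symmetric Local Lemma completes the round.

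At the end, $m_j\le e2^{-j}a\Delta+O(j\ell)\le20a$. Apply this procedure to the first $2^j$ colors and then to the last $2^j$ colors. The second application leaves all other color classes unchanged.
\end{proof}

\subsection{Expansion in Random Vertex Sets}

A pair $(T_1,T_2)$ of subsets of $V(H)$ is \emph{$(D,\ve',s)$-expanding in $H$} if $\Phi_H^D(X,Y)\ge\ve'|X|$ whenever $i\in[2]$, $X\subseteq T_i$, $Y\subseteq T_{3-i}$, and $|X|\le s$. We call $H$ itself \emph{$(D,\ve',s)$-expanding} if the pair $(V(H),V(H))$ is.

\begin{LEM}\label{lem:hall}
Let $\Gamma$ be a bipartite graph with two sides of equal size at most $2s-1$, and with minimum degree at least $(1-O(\gamma))D$. Suppose that
\[
\Phi^D_\Gamma(X,Y)\ge10^{-4}\ve|X|-O(\gamma)(|X|+|Y|)
\]
whenever $X,Y$ lie on opposite sides and $|X|\le s$. Then $\Gamma$ has a perfect matching.
\end{LEM}

\begin{proof}
Otherwise Hall's Theorem gives a set $X$ in one side with $|N(X)|=|X|-1$. The vertices of the other side outside $N(X)$ also violate Hall's condition, and one of these two sets has size at most $s$. So we may assume that $|X|\le s$ and $|N(X)|<|X|$. The degree bound then gives $\Phi^D_\Gamma(X,N(X))\le O(\gamma)|X|$, a contradiction.
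\end{proof}

Let $H\subseteq G$ have maximum degree at most $D$, where $\rho\Delta\le D\le\Delta$. Let $\tau\le p\le1/2$ and $q=\Delta^{-1/2}$. For $F\subseteq V(H)$, define the following functions and set:
\begin{align*}
f_F(v)&=\frac{d_H(v,F)}{qpD}, & X_F&=\{v:f_F(v)>1/2\}, & a_F&=\min\{1,(2f_F-1)^+\},\\
g_F(v)&=\frac{d_H(v,X_F)}{D}, & b_F&=(2g_F-1)^+ .
\end{align*}
Here $x^+=\max\{x,0\}$. A set $T\subseteq V(H)$ is \emph{$p$-typical} for $H$ and $D$ if the following hold.
\begin{enumerate}[(T1)]
\item Every vertex of $H$ has at most $(1+\gamma)pD$ neighbors of $H$ in $T$.
\item For every $F\subseteq V(H)$ and $h\in\{a_F,b_F\}$,
\[
\sum_{v\in T}h(v)\le(1+\gamma)p\sum_{v\in V(H)}h(v)+2\ell|F|/\gamma .
\]
\end{enumerate}

Suppose that $G\subseteq G^+$ and that the vertices are divided into blocks, each a single vertex or two vertices adjacent in $G^+$. Suppose that each vertex lies in $T$ with probability $p$, independently for different blocks. Then \emph{typicality can be ensured by avoiding at most three tests per anchor}. Indeed, $a_F(v)$ and $b_F(v)$ depend only on the vertices of $F$ within distance $2$ of $v$, and vanish if there are none. Hence $a_F$ and $b_F$ are the sums of the corresponding functions of the maximal linked subsets of $F$. It is thus enough to require (T2) for linked $F$. By~\eqref{eq:chern}, each failure of (T1), or of (T2) for a linked set, is a test.

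\begin{LEM}\label{lem:sample}
Let $H$, $D$, and $p$ be as above. Suppose that $H$ is $(D,\ve',s)$-expanding, where $\ve/2\le\ve'\le\ve$. If $T_1$ and $T_2$ are $p$-typical, then $(T_1,T_2)$ is $(pD,\ve'/1000,0.99ps)$-expanding in $H$.
\end{LEM}

\begin{proof}
Put $\zeta=\ve'/1000$. By symmetry, suppose for a contradiction that $X\subseteq T_1$ and $Y\subseteq T_2$ satisfy $|X|\le0.99ps$ and $\Phi_H^{pD}(X,Y)<\zeta|X|$. By (T1), $e_H(X,Y)\le(1+\gamma)pD\min\{|X|,|Y|\}$. Hence
\begin{equation}\label{eq:XY}
\big||X|-|Y|\big|\le(\zeta+2\gamma)|X|.
\end{equation}
Let $f(v)=d_H(v,Y)/(pD)$. Then
\[
f\le1+\gamma,\qquad\sum_{v\in V(H)}f(v)\le|Y|/p,\qquad\sum_{v\in T_1}f(v)\le(1+\gamma)|Y|.
\]

Choose $F\subseteq Y$ by keeping each vertex independently with probability $q$. Call $v$ \emph{bad} if $|f_F(v)-f(v)|>\gamma$. By Chebyshev's inequality, $v$ is bad with probability at most $f(v)/(\gamma^2qpD)$. The expected number of bad vertices is therefore at most $|Y|/(\gamma^2qp^2D)\le\gamma|Y|/4$. Fix $F$ with $|F|\le4q|Y|$ and at most $\gamma|Y|$ bad vertices, and put $X'=X_F$. Every vertex of $X'$ is bad or has $f\ge1/3$, so $p|X'|\le4|Y|$. Also $2\ell|F|/\gamma\le\gamma|Y|$.

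At most $3|Y|$ vertices of $T_1$ have $f>1/2$, and each of them that is not bad satisfies $2f-1\le a_F+2\gamma$. Each vertex of $X'$ that is not bad satisfies $a_F\le2f-1+2\gamma$. Using (T2) for $T_1$, we obtain
\begin{align*}
\sum_{v\in X}(2f(v)-1)&\le\sum_{v\in T_1}a_F(v)+O(\gamma)|Y|
\le p\sum_{v\in X'}a_F(v)+O(\gamma)|Y|\\
&\le p\sum_{v\in X'}(2f(v)-1)+O(\gamma)|Y|.
\end{align*}
Since $\Phi^{pD}_H(X,Y)=|Y|-\sum_{v\in X}(2f(v)-1)$, it follows that
\begin{equation}\label{eq:Psi}
\Psi:=|Y|+p|X'|-\frac{2e_H(X',Y)}{D}\le(\zeta+O(\gamma))|X|.
\end{equation}
On the other hand, $e_H(X',Y)/D\le\min\{|Y|,(1+\gamma)p|X'|\}$, so $\Psi\ge\big||Y|-p|X'|\big|-O(\gamma)|Y|$. Together with~\eqref{eq:XY} and~\eqref{eq:Psi}, this gives $\big|p|X'|-|X|\big|\le3\zeta|X|$. In particular, $|X'|\le s$.

Let $Y'=\{v:g_F(v)>1/2\}$. We have $\sum_vb_F(v)\le\sum_vg_F(v)\le|X'|$. By (T2) for $T_2$,
\begin{align*}
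\Psi&=p|X'|-\sum_{v\in Y}(2g_F(v)-1)\ge p|X'|-\sum_{v\in T_2}b_F(v)\\
&\ge p\Big(|X'|-\sum_{v\in V(H)}b_F(v)\Big)-O(\gamma)|Y|
=p\,\Phi_H^D(X',Y')-O(\gamma)|Y|.
\end{align*}
The expansion of $H$ now gives $\Psi\ge\ve'p|X'|-O(\gamma)|Y|\ge\ve'|X|/2$, contradicting~\eqref{eq:Psi}.
\end{proof}

\section{A Reformulation of Theorem~\ref{thm:main}}\label{sec:reform}

We reduce Theorem~\ref{thm:main} to the following almost regular version.

\begin{THM}\label{thm:regular}
There is an absolute constant $K_1$ for which the following holds for every $0<\ve\le1/2$. Let $G$ be a graph with maximum degree $\Delta\ge\ve^{-K_1}$ and no $\Delta$-overfull subgraph. Let $U\subseteq V(G)$, $H=G-U$, and $n=|V(H)|$. Suppose that
\begin{enumerate}[(i)]
\item $|U|\le\ve^{K_1}\Delta$, and $H$ has minimum degree at least $(1-\ve^{K_1})\Delta$;
\item $H$ is $(\Delta,\ve,2n/3)$-expanding.
\end{enumerate}
Then $\chi'(G)=\Delta$.
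\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:regular}]
Choose $K$ sufficiently large in terms of $K_1$. It suffices to color $G$ when it has no $\Delta$-overfull subgraph. Put
\[
H=G-U,\qquad n=|V(H)|,\qquad\theta=(\ve/2)^{2K_1}/9,\qquad
D_0=\sum_{v\in V(H)}(\Delta-d_G(v)).
\]

\noindent{\bf Case 1: $D_0<\theta\Delta^2$.}
Add to $U$ all vertices of degree less than $(1-\sqrt\theta)\Delta$. The enlarged set has at most $2\sqrt\theta\Delta$ vertices, and its deletion leaves minimum degree at least $(1-3\sqrt\theta)\Delta$. If $|X|\le2n/3$, then $\min\{|X|,n-|X|\}\ge|X|/2$. Thus Theorem~\ref{thm:regular} applies with $\ve/2$ in place of $\ve$.

\medskip
\noindent{\bf Case 2: $D_0\ge\theta\Delta^2$.}
By Friedman's Theorem~\cite{Fr}, there is an absolute constant $n_1\ge4$ such that $10$-regular graphs with $\lambda\le7$ exist on every number of vertices from $n_1$ on. Put $r=\lfloor\Delta/40\rfloor$, and let $m$ be the least multiple of $r$ that is at least $\max\{n_1\Delta,2D_0/\Delta\}$. Then $m=O(D_0/(\theta\Delta))$. Take such a graph on $m/r$ vertices, and replace each vertex by $r$ independent copies. This gives a $10r$-regular graph with $\lambda\le7r$ on a new set $W$ of $m$ vertices.

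Join each $v\in V(H)$ to $\Delta-d_G(v)$ distinct vertices of $W$, running through $W$ cyclically. Each vertex of $W$ receives $\lfloor D_0/m\rfloor$ or $\lceil D_0/m\rceil$ of these edges. By Dirac's Theorem, we can then add Hamilton cycles of the complement on $W$ until all degrees in $W$ lie between $\Delta-3$ and $\Delta-1$. Call the resulting graph $G'$, and put $H'=G'-U$ and $n'=n+m$. Then $H'$ has minimum degree at least $\Delta-|U|-3$, and
\begin{equation}\label{eq:totaldef}
\sum_{v\in V(H')}(\Delta-d_{H'}(v))\le|U|\Delta+3m\le4\ve^K\Delta m .
\end{equation}

For $X,Y\subseteq V(H')$, write $X_1=X\cap W$ and $X_0=X\setminus W$, and similarly for $Y$. Put $\Phi=\Phi_{H'}(X,Y)$. Applying~\eqref{eq:mix} to the $10r$-regular graph on $W$, and using~\eqref{eq:cut}, we get
\begin{equation}\label{eq:gadget}
\min\{|X_1|+|Y_1|,\ 2m-|X_1|-|Y_1|\}=O(\Phi).
\end{equation}

\begin{CLA}\label{cla:gadget}
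If $|X_1|+|Y_1|\le m$, then $\min\{|X|,n'-|X|\}=O(\Phi/(\ve\theta))$.
\end{CLA}

\begin{proof}
By~\eqref{eq:gadget}, $|X_1|+|Y_1|=O(\Phi)$. Removing one vertex from $X$ or $Y$ changes $\Phi$ by at most one, so $\Phi_H(X_0,Y_0)=O(\Phi)$. Hence $|X_0|$ or $n-|X_0|$ is $O(\Phi/\ve)$. In the first case we are done. In the second,
\[
\Delta\Phi\ge e_{H'}(X_0,W\setminus Y_1)\ge D_0-\Delta(n-|X_0|)-\Delta|Y_1|.
\]
Thus $D_0/\Delta=O(\Phi/\ve)$, and $n'-|X|\le m+n-|X_0|=O(\Phi/(\ve\theta))$.
\end{proof}

We next show that $|X|=O(\Phi/(\ve\theta))$ whenever $|X|\le2n'/3$. This follows from the claim if $|X_1|+|Y_1|\le m$. Otherwise~\eqref{eq:gadget} gives $m\le|X|+O(\Phi)$. By~\eqref{eq:cut} and~\eqref{eq:totaldef}, we have $\Phi_{H'}(\ol X,\ol Y)\le\Phi+8\ve^Km$. Applying the claim to $(\ol X,\ol Y)$ yields
\[
|X|=O\big((\Phi+\ve^K|X|)/(\ve\theta)\big),
\]
which gives the assertion since $K$ is large. Therefore $H'$ is $(\Delta,\ve',2n'/3)$-expanding, where $\ve'$ is a small absolute constant times $\ve\theta$.

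Finally, suppose that an odd set $S$ satisfies~\eqref{eq:over} in $G'$, and let $X=S\setminus U$. Then $|X|\ge\Delta/2$ and $\Phi_{H'}(X,X)\le2+2|U|$. Since all vertices of $W$ have degree less than $\Delta$, we have $|X\cap W|<\Delta$, and so $n'-|X|\ge\Delta$. Claim~\ref{cla:gadget} gives $\Delta=O((1+|U|)/(\ve\theta))$, which is false for large $K$. Thus $G'$ has no $\Delta$-overfull subgraph. Theorem~\ref{thm:regular}, with $\ve'$ in place of $\ve$, gives an edge $\Delta$-coloring of $G'$, and hence of $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}\label{sec:proof}

Take $K_1=100c_0$ and use the parameters in~\eqref{eq:par}. Write $C=V(H)$. Then $|U|\le\eta\Delta$, and $H$ has minimum degree at least $(1-\eta)\Delta$. Put
\[
\beta=10^{-6},\qquad k=\lfloor(1-\beta-\rho)\Delta\rfloor,\qquad b=\Delta-k,
\]
so that $\beta\Delta\le b\le2\beta\Delta$. Steps~1 and~2 deal with $U$. Steps~3 and~4 complete the color classes $1,\ldots,k$, and Step~5 uses the last $b$ colors.

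\step{Step 1: Form the stubs and a balanced bipartition}

Let $U_1$ consist of the vertices of $U$ with degree greater than $\Delta/2$, and let $U_2=U\setminus U_1$. Call $x\in U$ \emph{medium} if $10\beta\Delta\le d_G(x)\le(1-10\beta)\Delta$. If $|C|+|U_1|$ is odd and there is a medium vertex, move one medium vertex from its part to the other. Put $V_0=C\cup U_1$. We speak of the \emph{even case} or the \emph{odd case} according to the parity of $|V_0|$. In the odd case there is no medium vertex.

Attach $\Delta-d_G(v)$ new leaves to each $v\in V_0$, so that all vertices of $V_0$ have degree $\Delta$. A \emph{stub} is an edge with exactly one end in $V_0$. The stubs form a bipartite graph $\Sigma$ with $N=\Delta|V_0|-2|E(G[V_0])|$ edges. Its degrees satisfy the following bounds.
\begin{enumerate}[(S1)]
\item Every vertex has degree at most $(1/2+\eta)\Delta$, except possibly one of degree at most $(1-10\beta+\eta)\Delta$. In the odd case all degrees are at most $11\beta\Delta$.
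\end{enumerate}
Since $G$ has no $\Delta$-overfull subgraph, we also have the following.
\begin{enumerate}[(S2)]
\item In the odd case, $N\ge\Delta$ and $N\equiv\Delta\pmod2$. In the even case, $N$ is even and $\Sigma$ has maximum degree at most $N/2$.
\end{enumerate}
For the odd case, apply~\eqref{eq:over} to $V_0$. For the even case, apply it to $V_0\setminus\{x\}$ if $x\in V_0$, and to $V_0\cup\{x\}$ if $x\in U_2$; its left side is then $N+\Delta-2d_\Sigma(x)$. The bound for the leaves follows from the bound for their neighbors.

As long as more than $4\Delta$ leaves are attached to $C$, delete two leaves attached to distinct vertices of $C$, and join these vertices by a new edge. The new edges may be parallel to existing ones and are not regarded as edges of $H$. This operation preserves the degrees in $V_0$, as well as (S1) and (S2). Afterwards $N\le4\Delta+|U|\Delta\le2\eta\Delta^2$.

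Pair up the vertices of $V_0$, leaving one vertex $w$ unpaired in the odd case. Independently for each pair, put a random member in $A$ and the other in $B$. Place $w$ at random. Let $G^+$ be $G$ together with the edges joining paired vertices. By Lemma~\ref{lem:LLL} and~\eqref{eq:chern}, we may choose the partition so that $A\cap C$ and $B\cap C$ are $\frac12$-typical for $H$ and $\Delta$, and so that every $v\in V(G)$ has $d_G(v,C)/2\pm\eta\Delta/2$ neighbors in each of these sets.

In the odd case, at least $\Delta/3$ stubs have their ends in $V_0\setminus\{w\}$ on a common side. Name that side $B$, and move $w$ to it if necessary. Moving $w$ increases $e_H(X,Y)$ by at most $|X|+|Y|$ when $X$ and $Y$ are on opposite sides. Hence Lemma~\ref{lem:sample} gives, in both cases,
\begin{equation}\label{eq:cross}
\Phi_H^{\Delta/2}(X,Y)\ge\ve|X|/1000-O(\gamma)(|X|+|Y|)
\end{equation}
for all $X,Y\subseteq C$ on opposite sides with $|X|\le0.33n$. We have $|A|=|B|$ in the even case and $|B|=|A|+1$ in the odd case.

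In the odd case, choose a set $E_z$ of $b$ stubs with ends in $B$ such that no vertex meets more than $b/100$ of them. To find it, color the stubs with ends in $B$ using at most $11\beta\Delta$ colors. Group the color classes into at most $1200$ sets of at most $b/100$ classes each. One of these sets contains at least $\Delta/3600\ge b$ stubs. In the even case, let $E_z=\emptyset$. The stubs in $E_z$ stay uncolored until Step~5.

\step{Step 2: Color the stubs and the edges from $U_1$ to $C$}

By (S2), we can write $N-|E_z|=sk+2h$ with $s\ge0$, $0\le h<k$, and $s\equiv|V_0|\pmod2$. We check the hypotheses of Lemma~\ref{lem:FF} for $\Sigma-E_z$. Its maximum degree is at most $k$ by (S1). If $s=0$, then we are in the even case, and each vertex meets at most $N/2=h$ stubs. If $s=1$, then we are in the odd case, and two vertices meet at most $22\beta\Delta\le k$ stubs. If $s\ge2$, then $s+1$ vertices meet at most
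\[
(1-10\beta+\eta)\Delta+s(1/2+\eta)\Delta\le s(1-2\beta)\Delta\le sk
\]
stubs. So we can color $\Sigma-E_z$ with the colors in $[k]$ such that every class has the same parity as $|V_0|$ and has size at most $3\eta\Delta$.

Now treat the vertices $x\in U_1$ one at a time. Each has at least $(10\beta-\eta)\Delta$ neighbors in $C$, and at least $4\beta\Delta$ of them lie on the side opposite to $x$. \emph{Reserve} edges from $x$ to that side of $C$ so that the reserved edges, the edges from $x$ to $U_1$, and the stubs of $E_z$ at $x$ number exactly $b$. At least $0.9b$ edges are reserved.

The other edges from $x$ to $C$ are exactly as many as the colors of $[k]$ missing at $x$, and there are at least $7\beta\Delta$ of them. Each such edge is prevented from receiving at most $\eta\Delta$ colors by its end in $C$. Each color is so far present at no more than $4\eta\Delta$ vertices of $C$. By Hall's Theorem, we can properly assign the missing colors at $x$ to these edges, one to each.

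For $\alpha\in[k]$, let $S_\alpha$ be the set of vertices of $C$ at which $\alpha$ is now present. Then $|S_\alpha|\le4\eta\Delta$, and each vertex belongs to at most $\eta\Delta$ of these sets. An even number of vertices of $V_0$ have no stub colored $\alpha$, and those in $U_1$ have been matched into $C$ by edges colored $\alpha$. Hence
\begin{equation}\label{eq:parity}
|C\setminus S_\alpha|\text{ is even for every }\alpha\in[k].
\end{equation}

\step{Step 3: Set aside two subgraphs and color the rest of $H$}

Independently for each edge of $H$, put it in a graph $R$ with probability $\rho$. If it joins $A$ to $B$, put it instead in a graph $Q$ with probability $2\beta$. Thus $R$ and $Q$ are edge-disjoint graphs on $C$. By Lemma~\ref{lem:LLL} and~\eqref{eq:chern}, we may assume that all degrees in $R$ are $(1\pm2\eta)\rho\Delta$, that all degrees in $Q$ are $(1\pm O(\eta))\beta\Delta$, and that
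\begin{align*}
e_R(X,Y)&\le(1+\gamma)\rho\,e_H(X,Y)+2\ell|X\cup Y|/\gamma,\\
e_Q(X,Y)&\le(1+\gamma)2\beta\,e_H(X,Y)+2\ell|X\cup Y|/\gamma
\end{align*}
for all $X,Y\subseteq C$. Indeed, it suffices to require the last two inequalities when $H[X\cup Y]$ is connected, and their failures are then tests anchored at $X\cup Y$.

Let $D_R=(1+2\eta)\rho\Delta$. For $|X|\le2n/3$, we get $\Phi_R^{D_R}(X,Y)\ge\ve|X|-O(\gamma)(|X|+|Y|)$. If $|Y|\ge2|X|$, then also $\Phi_R^{D_R}(X,Y)\ge|X|$ by~\eqref{eq:cut}. Hence
\begin{equation}\label{eq:R}
R\text{ is }(D_R,\ve/2,2n/3)\text{-expanding}.
\end{equation}
Similarly,~\eqref{eq:cross} gives
\begin{equation}\label{eq:Q}
\Phi_Q^{\beta\Delta}(X,Y)\ge\ve|X|/1000-O(\gamma)(|X|+|Y|)
\end{equation}
for $X,Y\subseteq C$ on opposite sides with $|X|\le0.33n$.

All degrees in $H_0=H-E(R)-E(Q)$ are $k\pm O(\eta)\Delta$. By Vizing's Theorem and Lemma~\ref{lem:kempe}, $H_0$ has an edge $m$-coloring $\varphi$, with $k\le m\le k+O(\eta)\Delta$, in which each vertex misses $O(\eta)\Delta$ colors and each color is missing at $O(\eta)\Delta$ neighbors of any vertex.

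Permute the colors of $\varphi$ uniformly at random. For $v\in C$, count the colors $\alpha\in[k]$ such that $v$ is joined to $S_\alpha$ by an edge colored $\alpha$. The expectation is at most $\Delta\cdot\eta\Delta/m\le2\eta\Delta$, and a transposition changes the count by at most two. By Azuma's inequality for random permutations~\cite{McD2}, the count exceeds $3\eta\Delta$ with probability $e^{-\Omega(\eta^2\Delta)}$. It can be nonzero for at most $\Delta^3$ vertices, namely the neighbors of $\bigcup_\alpha S_\alpha$. Fix a permutation for which all these counts are at most $3\eta\Delta$.

For $\alpha\in[k]$, let $M_\alpha$ consist of the edges of $H_0$ colored $\alpha$ that avoid $S_\alpha$. Uncolor all other edges of $H_0$. Let $W_\alpha$ be the set of vertices of $C\setminus S_\alpha$ not covered by $M_\alpha$. The preceding bounds and~\eqref{eq:parity} give the following properties.
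\begin{enumerate}[(M1)]
\item Each vertex has $O(\eta)\Delta$ neighbors in $S_\alpha\cup W_\alpha$. Consequently $|W_\alpha|=O(\eta)n$.
\item Each vertex lies in $W_\alpha$ for $O(\eta)\Delta$ colors $\alpha$.
\item Every $|W_\alpha|$ is even.
\end{enumerate}

\step{Step 4: Turn each $M_\alpha$ into a perfect matching of $C\setminus S_\alpha$}

Divide $[k]$ into batches of between $\sqrt\Delta$ and $3\sqrt\Delta$ colors, and treat the batches in turn. For each color we shall \emph{select} some edges of $M_\alpha$ and uncolor them. We then match their ends and the vertices of $W_\alpha$ by unused edges of $R$. In a batch $I$, each vertex will meet a selected edge for at most $3\tau|I|$ colors. By (M2), each vertex therefore loses only $O(\tau)\Delta=O(\gamma)D_R$ edges of $R$ during the whole step.

Let $R'$ be the graph of unused edges of $R$ at the start of a batch $I$. Its minimum degree is at least $(1-O(\gamma))D_R$. For every $\alpha\in I$, select each edge of $M_\alpha$ with probability $2\tau$. Put a random end of each selected edge in $T^\alpha_1$ and the other end in $T^\alpha_2$. Also put each vertex of $S_\alpha\cup W_\alpha$ in $T_1^\alpha$ or in $T_2^\alpha$, with probability $\tau$ for each. All these choices are independent. Thus each vertex of $C$ lies in $T_i^\alpha$ with probability $\tau$.

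By Lemma~\ref{lem:LLL}, with $G^+=G$, we can make the choices so that the following hold for all $\alpha\in I$ and $i\in[2]$.
\begin{enumerate}[(a)]
\item $T_i^\alpha$ is $\tau$-typical for $R$ and $D_R$.
\item Each $v\in C$ satisfies $d_{R'}(v,T_i^\alpha)\ge(1-\gamma)\tau d_{R'}(v)$.
\item Each vertex meets a selected edge for at most $3\tau|I|$ colors of $I$.
\end{enumerate}

Now treat the colors $\alpha\in I$ one by one. By (M3), we can split $W_\alpha$ into two equal parts. Let $Z_i$ consist of the $i$th part and the ends of selected edges of $M_\alpha$ that lie in $T_i^\alpha$. The sets $Z_1,Z_2$ are disjoint and have equal size. Counting edges of $R$ and using (T1) gives $|T_i^\alpha|\le(1+O(\gamma))\tau n$, so $|Z_i|\le1.1\tau n$ by (M1).

Let $\Gamma$ consist of the currently unused edges of $R$ between $Z_1$ and $Z_2$, and put $D=\tau D_R$. Note that $\eta\Delta\le\gamma D$. Each vertex has lost at most $3\sqrt\Delta$ edges of $R'$ in this batch. Hence (b) and (M1) show that $\Gamma$ has minimum degree at least $(1-O(\gamma))D$.

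By (a),~\eqref{eq:R}, and Lemma~\ref{lem:sample}, the pair $(T_1^\alpha,T_2^\alpha)$ is $(D,\ve/2000,0.66\tau n)$-expanding in $R$. By (M1), the edges meeting $W_\alpha$ contribute at most $O(\gamma)D(|X|+|Y|)$ to $e_\Gamma(X,Y)$. Therefore
\[
\Phi_\Gamma^D(X,Y)\ge\ve|X|/2000-O(\gamma)(|X|+|Y|)
\]
whenever $X,Y$ lie on opposite sides of $\Gamma$ and $|X|\le0.66\tau n$. By Lemma~\ref{lem:hall}, $\Gamma$ has a perfect matching. Color it $\alpha$, and uncolor the selected edges of $M_\alpha$.

After the last batch, every color in $[k]$ is present at every vertex of $V_0$.

\step{Step 5: Color the remaining regular multigraph}

Let $G^*$ be the multigraph formed by the uncolored edges with both ends in $V_0$, including the new edges from Step~1. In the odd case, add a new vertex $z$ to $A$, and replace each stub in $E_z$ by an edge from $z$ to its end in $B$. Then $G^*$ is $b$-regular, $|A|=|B|$, and $Q\subseteq G^*$.

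Let $L_A$ and $L_B$ be the sets of edges of $G^*$ inside $A$ and inside $B$. Regularity gives $|L_A|=|L_B|$. A vertex $v\in C$ meets at most $b-d_Q(v)\le2\rho\Delta$ of these edges, a vertex of $U_1$ meets at most $\eta\Delta$, and $z$ meets none.

Partition each of $L_A$ and $L_B$ greedily into at most $4\rho\Delta$ matchings. Split each matching at random into $\lceil1/\gamma\rceil$ parts. By~\eqref{eq:chern} and the symmetric Local Lemma, we may assume that each part covers $O(\gamma)\Delta$ vertices of $N_G(v)$ for every $v\in V(G)$. In the odd case, split each part further into at most ten parts, so that the vertices covered by any part meet at most $b/5$ edges at $z$. This can be done greedily, because every vertex is joined to $z$ by at most $b/100$ edges. There are $O(\rho\Delta/\gamma)=O(\gamma)\Delta$ parts in all.

List the edges of $L_A$ part by part, and do the same for $L_B$. Cut both lists at every position where a part ends in either list, and unite corresponding intervals. This partitions $L_A\cup L_B$ into matchings $N_1,\ldots,N_t$, where $t=O(\gamma)\Delta$. Each $N_j$ covers equally many vertices of $A$ and $B$, and covers $O(\gamma)\Delta$ vertices in every neighborhood of $G$.

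We extend $N_1,\ldots,N_t$ in turn to edge-disjoint perfect matchings of $G^*$, using only edges between $A$ and $B$. Consider $N_j$. In the odd case, first match $z$. At least $b-t$ of its edges are unused, and at most $b/5$ lead to covered vertices. Next, greedily match each uncovered vertex of $U_1$ by a reserved edge. It has at least $0.9b-t$ unused reserved edges, with distinct ends, and only $O(\gamma)\Delta$ of these ends are covered.

The vertices still uncovered lie in $C$. They are divided equally between $A$ and $B$, with at most $0.51n$ on each side. The unused edges of $Q$ among them form a graph with minimum degree at least $(1-O(\gamma))\beta\Delta$. By~\eqref{eq:Q} and Lemma~\ref{lem:hall}, this graph has a perfect matching, which completes the extension of $N_j$.

After these $t$ perfect matchings are removed, $G^*$ is bipartite and $(b-t)$-regular. By Theorem~\ref{thm:konig}, $G^*$ thus has an edge coloring with the $b$ colors $k+1,\ldots,\Delta$. Give each stub in $E_z$ the color of the corresponding edge at $z$. These colors are distinct, so the coloring is also proper at the vertices of $U_2$.

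Only the edges of $G[U_2]$ remain. Each vertex of $U_2$ sees at most $b/100$ of the last $b$ colors, and $G[U_2]$ has maximum degree at most $\eta\Delta$. Hence these edges can be colored greedily from the last $b$ colors. Deleting the added leaves and edges leaves an edge $\Delta$-coloring of $G$. \qed

\end{document}
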